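# The Exact Threshold for Phase Separation in Repulsive Fermi Mixtures of Large Mass Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the repulsion at which a dilute Fermi-Fermi mixture in $d=1,2,3$ separates completely, asymptotically exactly in the mass ratio $M$. Above the threshold, the ground state energy density at finite $M$ equals that of two separated ideal gases. Below it, the energy is strictly lower. The threshold is fixed by a number $\lambda_d$, defined by a one-body variational problem and obeying $1\le\lambda_d\le7$. In $3d$ it lies at $k_La\simeq(3\pi/2)\lambda_3M^{-3/5}$, and the Lieb-Thirring conjecture implies the mean field value $\lambda_3=1$. In $1d$ and $2d$ we prove that the mean field boundary is wrong by a finite factor, although the critical coupling tends to zero.

---

Two species of repelling fermions can lower their interaction energy by occupying different regions, at a price in kinetic energy. This is Stoner's mechanism for ferromagnetism [1]. Cui and Ho [2] observed that the price is small when one species is very heavy, and concluded that a large mass ratio separates a mixture at any repulsion.

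Their argument compares the separated state with a homogeneous one, whose interaction energy is taken to stay positive as the heavy mass diverges. It does not exclude partly mixed or modulated states, and it does not locate the transition. The phase boundaries have been computed in mean field theory [2,3] and in second order perturbation theory [4], in both cases from homogeneous phases.

The closest rigorous results concern lattices. Freericks, Lieb and Ueltschi proved segregation in the Falicov-Kimball model [5], and Ueltschi extended it to a small hopping of the heavy particles [6]. These theorems require strong repulsion and give no sharp threshold. Their heavy phase is close packed, whereas in the continuum it is a compressible Fermi sea. Ref. [6] leaves segregation with a compressible heavy phase as an open question.

In this paper we prove complete separation for the continuum Hamiltonian, and we locate the transition at large mass ratio by matching upper and lower bounds. The proof compares the separated state with all many-body states.

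***(A). A theorem on the threshold of phase separation:*** At large mass ratio, a dilute repulsive mixture separates completely when its dimensionless coupling exceeds a number $\lambda_d$, and fails to do so when the coupling is smaller.

To make this precise, put $N_L$ light fermions at $X=(x_i)$ and $N_H$ heavy fermions at $Y=(y_j)$ in a cube $\Lambda$ with hard walls. With $\hbar=1$ and $M=m_H/m_L$,

$$H=T_L+T_H+W=-\sum_i\frac{\Delta_{x_i}}{2m_L}-\sum_j\frac{\Delta_{y_j}}{2m_H}+\sum_{i,j}w(x_i-y_j).$$

The potential $w\ge0$ is radial and vanishes for $|x|>R$. Hard cores are allowed, and so is $w=g_0\delta(x)$ in $1d$. Let $e(n_L,n_H)$ be the ground state energy density in the thermodynamic limit.

Two ideal gases at the same pressure $P$ have Fermi momenta related by $k_H=\kappa k_L$, where $\kappa=M^{1/(d+2)}$. For either species the chemical potential is $\mu=k^2/2m$, the density is $\bar n=\nu k^d$, and $P=2\bar n\mu/(d+2)$. Here $\nu$ is the volume of the unit ball divided by $(2\pi)^d$. Given overall densities $n_L,n_H>0$, we fix $k_L$ by $n_L/\bar n_L+n_H/\bar n_H=1$. The separated state then has energy density

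$$e_{PS}=\mu_Ln_L+\mu_Hn_H-P\ \ge\ e .$$

The function $e_{PS}(n_L,n_H)$ is smooth, with gradient $(\mu_L,\mu_H)$.

For $k_HR<1$ we define the coupling by

$$g=\min_f\int_{|x|<1/k_H}\Big(\frac{|\nabla f|^2}{2\bar m}+wf^2\Big),\qquad \lambda=\frac{g\,\bar n_H}{\mu_L}, \tag{1}$$

where $\bar m$ is the reduced mass and $f=1$ on $|x|=1/k_H$. In terms of the scattering length $a$, one has $g=2\pi a/[\bar m(1-k_Ha)]$ in $3d$ and $g=\pi/(\bar m|\ln k_Ha|)$ in $2d$. For the $1d$ contact potential, $g=g_0/(1+\bar mg_0/k_H)$.

We use units $2m_L=k_L=1$ until section (B). Then $\mu_L=1$, $\mu_H=\kappa^{-d}$, $T_H=-\kappa^{-d-2}\sum_j\Delta_{y_j}$ and $\lambda=g\nu\kappa^d$. Define

$$\mathcal F_\lambda[\gamma,v]=\mathrm{Tr}\,(p^2-1)\gamma+\lambda\int v\rho+P\int\Phi(v),\qquad \Phi(v)=1-\tfrac{d+2}2v+\tfrac d2v^{1+2/d}. \tag{2}$$

Here $0\le\gamma\le1$ is a one-body density matrix on $\mathbb R^d$, with density $\rho$ and with finite particle number and kinetic energy. The function $0\le v\le1$ is the heavy density in units of $\bar n_H$, and equals $1$ outside a bounded set. Thus Eq. (2) treats the light atoms quantum mechanically and the heavy ones in the Thomas-Fermi approximation, as has been done for attractive heavy-light clusters [7]. Let

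$$\lambda_d=\inf\{\lambda:\ \mathcal F_\lambda[\gamma,v]\ge0\text{ for all }\gamma,v\}.$$

Finally, let $\mathcal N$ be the number of heavy atoms within a distance $1/k_L$ of some light atom.

**Theorem.** *For $d=1,2,3$ one has $1\le\lambda_d\le7$. For each $0<\varepsilon<1$ there are positive constants $M_0,\delta_0,\eta,b$, depending only on $\varepsilon$ and $d$, such that the following holds whenever $M\ge M_0$ and $k_HR\le\delta_0$.*

*(i) If $\lambda\ge\lambda_d+\varepsilon$, then for all $N_L,N_H$ and every cube whose side is a multiple of $b/k_L$,*

$$H-\mu_LN_L-\mu_HN_H\ \ge\ -P|\Lambda|+\eta\,\mu_H\,\mathcal N. \tag{3}$$

*Consequently $e=e_{PS}$ at every composition, and $\langle\mathcal N\rangle=O(|\partial\Lambda|)$ in the ground states.*

*(ii) If $\lambda\le\lambda_d-\varepsilon$, then $e<e_{PS}$ at every composition with $n_L,n_H>0$.*

*Proof of the Theorem:* Eq. (3) is saturated in the bulk of both pure phases, so no error proportional to the volume is allowed. Step 1 shows that $\mathcal F_\lambda$ has a surplus wherever the two species meet. Steps 2 to 5 reduce $H$ to $\mathcal F_\lambda$, with errors that this surplus can pay for. Step 6 proves (ii). Constants $C$ depend only on $d$, and $\langle\cdot\rangle_E$ denotes the mean over a set $E$.

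*Step 1. The surplus.* We need a surface correction to the Berezin-Li-Yau bound [8] that holds for soft walls. Surface corrections of this type go back to Ref. [5]; see also [9].

Let $A_+=\max(p^2-1,0)$ and $A_-=\max(1-p^2,0)$, and let $J(x-y)$ be the kernel of $A_-$. Then $J(0)=P$ and $\int J^2=4P/(d+4)\le4P/5$. Put $u=\min(1,7v/5)$ and $\chi=1-u$, and define

$$\mathcal D(\xi)=\int u(x)\chi(x+\xi)\,dx,\qquad I=\int J(\xi)^2\mathcal D(\xi)\,d\xi,\qquad S[\gamma,v]=I+\mathrm{Tr}A_+\gamma+\int u\rho .$$

We claim that

$$\mathcal F_7\ge0,\qquad \mathcal F_{14}\ge S/16. \tag{4}$$

Write $A_-=\chi A_-\chi+uA_-\chi+\chi A_-u+uA_-u$. The last term is at most $u$. By the Schwarz inequality and $\|u^{1/2}A_-\chi\|_{HS}^2\le I$, the two middle terms contribute at most $t\int u\rho+I/t$ to $\mathrm{Tr}A_-\gamma$, for any $t>0$. Since $\mathrm{Tr}\,\chi A_-\chi=P\int\chi^2$, we get

$$\mathrm{Tr}(p^2-1)\gamma\ge G-P\!\int\!\chi^2-(1+t)\!\int\! u\rho-\frac It,\qquad G=\mathrm{Tr}A_+\gamma+\mathrm{Tr}\,\chi A_-\chi(1-\gamma). \tag{5}$$

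Next we bound $I$ in terms of $G$. With $Z=\gamma\chi$, the conditions $0\le\gamma,\chi\le1$ give

$$G\ge\|A_+^{1/2}Z\|_{HS}^2+\|(\chi-Z)A_-^{1/2}\|_{HS}^2 .$$

We minimize the right side over each momentum matrix element of $Z$, a device used in Ref. [10]. This yields

$$G\ge\int\sigma_1|\hat\chi|^2\frac{dq}{(2\pi)^d},\qquad \sigma_1(q)=\int\frac{A_+(p+q)A_-(p)}{A_+(p+q)+A_-(p)}\frac{dp}{(2\pi)^d},$$

with $0/0=0$. On the other hand, $\mathcal D(\xi)=\int u\chi+\frac12\|\chi(\cdot+\xi)-\chi\|_2^2$, so

$$I\le\frac{4P}5\int u\chi+\int\sigma_2|\hat\chi|^2\frac{dq}{(2\pi)^d},\qquad \sigma_2(q)=\frac12\int[A_-(p+q)-A_-(p)]^2\frac{dp}{(2\pi)^d}.$$

We show that $\sigma_2\le4\sigma_1$. Fix the component $p_\perp$ transverse to $q$, and rescale the longitudinal momenta by $\beta=(1-p_\perp^2)^{1/2}\le1$. The longitudinal integrals in $\sigma_1$ and $\sigma_2$ become $\beta^3$ and $\beta^5$ times the $1d$ ones, so it suffices to take $d=1$.

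For $0<q\le2$, put $a_\pm=1\pm q/2$ and $s=p+q/2$. Using $s+a_+\ge2s$,

$$2\pi\sigma_1=\int_{a_-}^{a_+}\frac{(a_+^2-s^2)(s^2-a_-^2)}{2qs}\,ds\ \ge\int_{a_-}^{a_+}\frac{(a_+-s)(s-a_-)(s+a_-)}{q}\,ds=\frac{q^2}3\Big(1-\frac q4\Big).$$

Direct integration gives

$$2\pi\sigma_2=\frac{4q^2}3\Big(1-\frac q2+\frac{q^3}{40}\Big)\le\frac{4q^2}3\Big(1-\frac q4\Big).$$

For $q\ge2$, $\sigma_2$ is constant and $\sigma_1$ increases. Hence $\sigma_2\le4\sigma_1$, and therefore $I\le4\Sigma$, where $\Sigma=G+\frac P5\int u\chi$.

For $d=1,2$ one has $\Phi\ge(1-v)^2$. For $d=3$,

$$\Phi(v)\ge(1-v)^{5/2}, \tag{6}$$

because the difference and its derivative vanish at $v=0$ and $v=1$, while its second derivative has the sign pattern $+,-,+$. In all three cases, for $v\le5/7$,

$$\Phi\ge(1-5v/4)^2\ge(1-9u/10)^2\ge\chi^2+u\chi/5 .$$

The bound $\Phi\ge\chi^2+u\chi/5$ is trivial for larger $v$, where $\chi=0$. Eq. (5) now gives

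$$\mathcal F_\lambda\ge(1-4/t)\,\Sigma+(5\lambda/7-1-t)\int u\rho .$$

The choices $t=4$ and $t=8$ prove Eq. (4), and so $\lambda_d\le7$. Taking $v\equiv1$ and a single slowly varying orbital shows that $\lambda_d\ge1$.

Since $\mathcal F_\lambda$ is affine in $\lambda$, interpolation between $\lambda_d$ and $14$ gives

$$\mathcal F_{\lambda'}\ge\frac{\varepsilon}{448}\,S,\qquad\lambda'=\lambda_d+\varepsilon/2. \tag{7}$$

We record two further estimates. The inequality $u(x)\chi(z)\le u(x)\chi(y)+u(y)\chi(z)$ shows that $\mathcal D$ is subadditive. Also $J\ge P\cos1$ on the unit ball. For $|\xi|\le1$, average $\mathcal D(\xi)\le\mathcal D(\xi')+\mathcal D(\xi-\xi')$ over $|\xi'-\xi/2|<1/2$. Dividing longer displacements into steps, we obtain

$$\mathcal D(\xi)\le C(1+|\xi|)\,I. \tag{8}$$

Finally, split the orbitals at $|p|=2$. The slow part has bounded density because $\gamma\le1$, and $A_+\ge3$ on the fast part. Thus for any function $0\le h\le1$,

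$$\int h\rho\le C\int h+\mathrm{Tr}A_+\gamma. \tag{9}$$

*Step 2. The active region.* Even a pure Fermi sea contains rare empty regions. An error made in each of them would be proportional to the volume. We therefore inspect the heavy atoms only in places that the light atoms can reach.

Tile space by *boxes* of side $b\ge2$, so that $\Lambda$ is a union of boxes. Divide these into *cells* $c$ of side $\ell$, and the cells into *subcells* of side $s\in[\delta/2\kappa,\delta/\kappa]$, where $\delta<1/2$. Put $r=\delta s$ and $\delta_0=\delta^2/2$, so that $R\le r$. The parameters will be fixed in Step 5.

Let $N_c$ be the number of heavy atoms in $c$, and let

$$v_c=\min\big(1,\ N_c/\nu\kappa^d\ell^d\big).$$

Let $N_c'\le N_c$ be the number of subcells of $c$ that contain a heavy atom at distance at least $r$ from their boundary. A box is *dense* if the mean of $\min(1,7v_c/5)$ over it is at least $1/2$. Boxes outside $\Lambda$ count as dense. Two boxes are *neighbors* if they touch or coincide.

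Give each light atom an independent random *seed* $z_i$, with probability density $\varphi(z_i-x_i)^2$. Here $\varphi$ is smooth, is supported in the centered cube of side $b$, and has $\int|\nabla\varphi|^2=C/b^2$. The *active region* $\Omega$ is the smallest union of boxes in $\Lambda$ obeying two rules:

1. It contains all neighbors in $\Lambda$ of each box holding a seed.
2. If it contains a box that is not dense, it contains all neighbors of that box in $\Lambda$.

All light atoms lie in $\Omega$, and so do the heavy atoms counted by $\mathcal N$.

The *outcome* $\omega$ consists of $\Omega$ and the numbers $N_c$ for $c\subset\Omega$. It defines a profile $v$, equal to $v_c$ in the active cells and to $1$ elsewhere. From now on $u$, $\chi$ and $I$ refer to this profile.

Let $D$ be the union of the boxes within two steps of a box $Q$ with $\langle u\rangle_Q\ge1/2$. Every dense box is such a $Q$. Let $N_D$ be the number of light atoms in $D$. Then

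$$\int_D\chi\le CbI,\qquad \int_\Omega v\le\int_\Omega u\le CbI+(5b)^dN_D. \tag{10}$$

For the first bound, each box $Q'\subset D$ has $\int_{Q'}\chi\le2b^{-d}\int_Q\int_{Q'}u(x)\chi(y)$ for a box $Q$ within two steps. Sum over $Q'$ and use Eq. (8).

For the second bound, an active box $Q$ with a neighbor $Q'$ that is active and not dense has $\int_Qu\le2b^{-d}\int_Q\int_{Q'}u(x)\chi(y)$. These terms are summed in the same way. Any other active box is dense and was included by rule 1. It is therefore within two steps of a light atom, and that atom lies in $D$.

*Step 3. The heavy atoms.* Fix the seeds, and let $\ell\le\eta\le1/10$. We claim that for large $\kappa$, as quadratic forms in $Y$,

$$T_H-\mu_HN_H\ge-P|\Lambda|+P\!\int\!\Phi(v)-C\eta\!\int_\Omega\! v+\eta\kappa^{-d}\sum_{c\subset\Omega}\Big[N_c+\frac{N_c-N_c'}{C\delta}\Big]. \tag{11}$$

The rules that build $\Omega$ consult only boxes that are already active. The set of $Y$ with a given outcome is therefore specified just by the numbers $N_c$, $c\subset\Omega$. Up to relabeling, it is a product of powers of the active cells and a power of $\Omega_0=\Lambda\setminus\Omega$. We split the kinetic energy integral among these sets. This leaves independent fermion problems in the active cells and in $\Omega_0$, with Neumann conditions on the internal walls.

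Consider an active cell, and let $\kappa^{-d}t_c$ be the kinetic energy in it. A Neumann subcell with $n$ fermions has $\sum(-\Delta)\ge(n-1)\pi^2/s^2$. The layer of width $r$ along its boundary satisfies

$$\int_{\rm layer}|f|^2\le C\delta\int_{\rm subcell}(|f|^2+s^2|\nabla f|^2).$$

These two facts bound the number of excess atoms in the subcells and the number of atoms in the layers. Hence

$$N_c-N_c'\le C\delta\,(N_c+t_c). \tag{12}$$

Moreover, for large $\kappa$,

$$(1-2\eta)t_c-(1+2\eta)N_c\ge(\kappa\ell)^d\,[P\Phi(v_c)-P-C\eta v_c]. \tag{13}$$

To see this, put $x=N_c/\nu(\kappa\ell)^d$.

- If $x\le\eta^{d/2}$, it suffices to use $t_c\ge0$.
- If $\eta^{d/2}\le x\le2$, Weyl's law for a cube gives $t_c\ge(\kappa\ell)^d[\frac d2Px^{1+2/d}-o(1)]$ uniformly. For $x>1$ we also use $\Phi(x)\ge0=\Phi(1)$.
- Beyond $x=2$, each added fermion increases the minimum of the left side.

It remains to treat $\Omega_0$. Let $\Omega_1$ be the union of its cells that touch $\Omega$. An active box that touches $\Omega_0$ is dense by rule 2, so $|\Omega_1|\le C\ell\int_\Omega v$.

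Let $\vartheta=\frac\pi2\min(1,\mathrm{dist}_\infty(y,\Omega)/\ell)$, and let $\gamma_H$ be the heavy density matrix in $\Omega_0$. Localize it into $\gamma_1=\sin\vartheta\,\gamma_H\sin\vartheta$ and $\gamma_2=\cos\vartheta\,\gamma_H\cos\vartheta$. The localization error $\kappa^{-2}|\nabla\vartheta|^2$ is supported in $\Omega_1$, and is at most $1$ for large $\kappa$.

The orbitals of $\gamma_1$ vanish on $\partial\Omega_0$. Since $\mathrm{Tr}A_-(p/\kappa)\gamma_1\le P\kappa^d|\Omega_0|$,

$$\mathrm{Tr}(p^2/\kappa^2-1)\gamma_1\ge-P\kappa^d|\Omega_0|+\mathrm{Tr}A_+(p/\kappa)\gamma_1 .$$

By the rescaled Eq. (9), the last term pays for the localization error of $\gamma_1$, up to $C\kappa^d|\Omega_1|$. The part $\gamma_2$ lives in $\Omega_1$. Filling the Neumann levels of these cells shows that it contributes at least $-C\kappa^d|\Omega_1|$, its error included.

Thus $\Omega_0$ contributes at least $-P|\Omega_0|-C\ell\int_\Omega v$ to $T_H-\mu_HN_H$. Together with Eqs. (12) and (13), this proves Eq. (11).

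*Step 4. The light atoms among fixed scatterers.* Fix $Y$ and $\omega$, and let $W_Y(x)=\sum_jw(x-y_j)$. Let $\gamma$ be a density matrix whose density vanishes outside $\Omega$. Denote its projection onto $|p|\le K$ by $\gamma_K$, with density $\rho_K$, and put $N_>=\mathrm{Tr}(\gamma-\gamma_K)$.

We claim that there is a $K$, depending only on $\varepsilon$ and $d$, with the following property. If $\lambda\ge\lambda_d+\varepsilon$, and if $\delta$, then $\ell$, then $1/\kappa$ are taken small enough for a given $\eta$, then

$$\mathrm{Tr}(p^2-1+W_Y)\gamma+P\!\int\!\Phi(v)\ge\mathcal F_{\lambda'}[\gamma_K,v]+N_>-\eta\!\int_\Omega\! v-C_K\kappa^{-d}\sum_{c\subset\Omega}(N_c-N_c'). \tag{14}$$

Here and below, $C_K$ depends only on $\varepsilon$ and $d$. The method is Dyson's [11], with only the high momenta spent on scattering, as in Ref. [12].

Write $\gamma=\sum_n|f_n\rangle\langle f_n|$, and regard $\mathbf f=(f_n)$ as one vector-valued function. Split it at $|p|=K$ into $\mathbf f_<+\mathbf f_>$. Since $\gamma\le1$, we have $|\mathbf f_<|,|\nabla\mathbf f_<|\le C_K$ pointwise. With $T_>=\int|\nabla\mathbf f_>|^2\ge K^2N_>$,

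$$\mathrm{Tr}(p^2-1)\gamma=\mathrm{Tr}(p^2-1)\gamma_K+T_>-N_> .$$

Put $\lambda_*=\lambda_d+\varepsilon$ and $g_*=\lambda_*/\nu\kappa^d\le g$. In each active cell, select $N_c''=\min(N_c',\lceil\nu\kappa^d\ell^d\rceil)$ heavy atoms from different subcells, each at distance at least $r$ from the boundary of its subcell. The balls $B_j$ of radius $r$ around them are disjoint, and

$$\lambda_*\ell^dv_c-g_*(N_c-N_c')\le g_*N_c''\le2\lambda_*\ell^dv_c. \tag{15}$$

We discard the potentials of all other heavy atoms, which is allowed because $w\ge0$.

Along each ray from $y_j$, the function $|\mathbf f|$, continued as a constant beyond $r$, is a radial trial function for Eq. (1) up to normalization. Averaging over the rays gives

$$\int_{B_j}\big[(1+1/M)|\nabla\mathbf f|^2+w|\mathbf f|^2\big]\ge g_*\langle|\mathbf f|^2\rangle_{\partial B_j}.$$

Choose $\alpha>0$ with $(1-\alpha)^4\lambda_*=\lambda'$, and take $M$ so large that $(1+1/M)^{-1}\ge1-\alpha$. Using $|\mathbf a+\mathbf b|^2\ge(1-\alpha)|\mathbf a|^2-\alpha^{-1}|\mathbf b|^2$ twice, we obtain

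$$\int_{B_j}\big[(1-\alpha)|\nabla\mathbf f_>|^2+w|\mathbf f|^2\big]\ge\frac{\lambda'}{\lambda_*}g_*\langle\rho_K\rangle_{\partial B_j}-C_Kr^d-\frac{g_*}\alpha\langle|\mathbf f_>|^2\rangle_{\partial B_j}. \tag{16}$$

Now $\langle\rho_K\rangle_{\partial B_j}\ge\langle\rho_K\rangle_c-C_K\ell$. By Eq. (15), the first two terms on the right of Eq. (16), summed over $j$, are at least

$$\lambda'\int_\Omega v\rho_K-C_K(\ell+\delta^{2d})\int_\Omega v-C_K\kappa^{-d}\sum_{c\subset\Omega}(N_c-N_c').$$

For the third term, subtract the cell mean of $\mathbf f_>$ and apply the trace inequality in $B_j$:

$$\langle|\mathbf f_>|^2\rangle_{\partial B_j}\le2\langle|\mathbf f_>|^2\rangle_c+Cr^{-d}\int_{B_j}\big(|\mathbf f_>-\langle\mathbf f_>\rangle_c|^2+r^2|\nabla\mathbf f_>|^2\big).$$

Sum over $j$, and use the Poincaré inequality in each cell together with $g_*r^{-d}\le C\delta^{-2d}$. The third terms then add up to at most $C\alpha^{-1}(K^{-2}+\delta^{-2d}\ell^2)T_>$ in magnitude.

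Outside $\Omega$ we have $\mathbf f=0$, and hence $\rho_K=|\mathbf f_>|^2$. Extending $\lambda'\int_\Omega v\rho_K$ to all of space thus costs at most $\lambda'N_>$.

We still have $\alpha T_>$ unused. For $K$ large and $\delta^{-d}\ell$ small, it exceeds these costs by at least $2N_>$. Requiring also $C_K(\ell+\delta^{2d})\le\eta$ gives Eq. (14).

*Step 5. Proof of (i).* Let $\Psi(X,Y)$ be a normalized state, and let $\zeta_\omega(X,Y)^2$ be the probability of the outcome $\omega$. The functions $\zeta_\omega$ are symmetric and Lipschitz in $X$, and $\sum_\omega\zeta_\omega^2=1$. The localization formula reads

$$|\nabla_X\Psi|^2=\sum_\omega|\nabla_X(\zeta_\omega\Psi)|^2-|\Psi|^2\sum_{i,\omega}|\nabla_{x_i}\zeta_\omega|^2 .$$

Each $\zeta_\omega$ is the $L^2$ norm of $\prod_i\varphi(z_i-x_i)$ over the seed configurations that produce $\omega$. Therefore

$$\sum_\omega|\nabla_{x_i}\zeta_\omega|^2\le\int|\nabla\varphi|^2=C/b^2 .$$

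Suppose that no dense box lies within two steps of the box of $x_i$. Then every possible $z_i$ activates the same connected cluster of non-dense boxes, together with its neighbors. In that case $\nabla_{x_i}\zeta_\omega=0$ for all $\omega$. It follows that

$$\sum_{i,\omega}|\nabla_{x_i}\zeta_\omega|^2\le Cb^{-2}\sum_\omega\zeta_\omega^2N_D. \tag{17}$$

For fixed $Y$ and $\omega$, let $\gamma$ be the density matrix of the normalized fermionic state proportional to $\zeta_\omega\Psi(\cdot,Y)$. Its density vanishes outside $\Omega$. Put $S'=S[\gamma_K,v]+N_>$. We use $\rho\le2\rho_K+2|\mathbf f_>|^2$, Eq. (9) with $h=\chi1_D$, and Eq. (10), to get

$$\int_D\rho\le2\int u\rho_K+2\int_D\chi\rho_K+2N_>\le CbS',\qquad\int_\Omega v\le Cb^{d+1}S'. \tag{18}$$

Let $\mathbb E$ denote the average with weight $|\Psi|^2\zeta_\omega^2$. Average Eq. (11) over $X$ and the seeds. Add Eq. (14), averaged over $Y$ and $\omega$, and subtract the error in Eq. (17). The terms $P\int\Phi(v)$ cancel. With Eqs. (7) and (18), we find

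$$\langle H-\mu_LN_L-\mu_HN_H\rangle+P|\Lambda|\ge\Big(\frac\varepsilon{448}-\frac Cb-C\eta b^{d+1}\Big)\mathbb ES'+\kappa^{-d}\,\mathbb E\sum_{c\subset\Omega}\Big[\eta N_c+\Big(\frac\eta{C\delta}-C_K\Big)(N_c-N_c')\Big].$$

Choose $b$ large, and then $\eta$ small, so that the first coefficient is positive. Choose $\delta$ so small that $\eta/C\delta\ge C_K$ and Step 4 applies. Then choose $\ell$, and finally $M_0$, as required in Steps 3 and 4. None of these choices depends on $\Lambda$, $w$ or $\Psi$. Since $\sum_{c\subset\Omega}N_c\ge\mathcal N$, Eq. (3) follows.

An arbitrary large cube fits inside an admissible one whose volume is larger by $O(|\partial\Lambda|)$. Two ideal gases separated by a slab of width $R$ have energy $e_{PS}|\Lambda|+O(|\partial\Lambda|)$. Comparison with Eq. (3) gives $e=e_{PS}$ and the bound on $\langle\mathcal N\rangle$.

*Step 6. Proof of (ii).* Choose $\gamma$ and $v$ with $\mathcal F_{\lambda_d-\varepsilon}[\gamma,v]<0$. By linearity in $\gamma$ and approximation, we may take $\gamma$ to be a projection onto finitely many smooth orbitals supported in a cube $\Lambda_0$. We may also take $v$ to be constant on the cells of a finite grid in $\Lambda_0$, and equal to $1$ outside. These data stay fixed as $\kappa\to\infty$.

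Put $\lfloor\nu\kappa^dv|c|\rfloor$ heavy atoms into the lowest Dirichlet levels of each cell $c$. Their density $\rho_H$ is at most $C\kappa^d$, and $\kappa^{-d}\rho_H\to\nu v$ weakly in $\Lambda_0$. Their value of $T_H-\mu_HN_H$ tends to $P\int\Phi(v)-P|\Lambda_0|$. Let $\Psi_0$ be the product of the light and heavy Slater determinants.

Let $0\le f\le1$ be the minimizer in Eq. (1), continued by $1$. In the spirit of Ref. [11], take the trial state $F\Psi_0$ with

$$F=\min_{i,j}f(x_i-y_j).$$

The Poincaré inequality for $1-f$ gives $\int(1-f^2)\le C\kappa^{-d/2-1}g^{1/2}\le C\kappa^{-d-1}$. Since $N_L$ is fixed and $1-F^2\le\sum_{ij}[1-f(x_i-y_j)^2]$, we have $\int(1-F^2)|\Psi_0|^2=O(1/\kappa)$.

Integration by parts in each product of cells gives

$$\langle F\Psi_0,HF\Psi_0\rangle=\mathrm{Re}\int F^2\,\bar\Psi_0(T_L+T_H)\Psi_0+\int\big(|\nabla_XF|^2+M^{-1}|\nabla_YF|^2+WF^2\big)|\Psi_0|^2 .$$

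In the first integral, $F^2$ may be replaced by $1$ at a cost $o(1)$. Indeed, $\Psi_0$ is an eigenfunction of $T_H$ within the cells with bounded eigenvalue, and $\|T_L\Psi_0\|$ is fixed.

The bracket in the second integral is at most $\sum_{ij}[(1+1/M)|\nabla f|^2+wf^2](x_i-y_j)$. Each summand has integral $g$ and range at most $1/\kappa$. The second integral is therefore at most $\lambda\int v\rho+o(1)$.

For large $M$, uniformly in $w$, the normalized state thus satisfies

$$\langle H-\mu_LN_L-\mu_HN_H\rangle\le-P|\Lambda_0|+\mathcal F_{\lambda_d-\varepsilon}[\gamma,v]+o(1).$$

Adding an empty corridor of width $R$ changes the volume by $o(1)$. We obtain a block, with densities $n^0$ and energy density $e^0$, such that $e^0-\mu\cdot n^0+P<0$ and such that adjacent copies do not interact.

Fill a small volume fraction $\phi$ with these blocks, and put the remaining atoms into a separated state. Since $e_{PS}$ is smooth with gradient $\mu=(\mu_L,\mu_H)$, the energy density is

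$$e_{PS}+\phi\,(e^0-\mu\cdot n^0+P)+O(\phi^2).$$

This is less than $e_{PS}$ for small $\phi$. *Q.E.D.*

*Corollary:* Part (i) persists when $w$ is replaced by any larger potential of finite range. Furthermore, fix $m_L$, $n_L$, $n_H$ and a potential $w$ that is bounded below by some $w_0>0$ near the origin, or is a nonzero $1d$ contact potential. Then $e=e_{PS}$ for all sufficiently large $m_H$.

The first statement follows from monotonicity in $w$. For the second, note that $k_L$ has a positive limit as $m_H\to\infty$. For a contact potential $\lambda\to\infty$, and the Theorem applies. Otherwise, choose $\ell$ so small that $w\ge w_0$ across a cell. For large $\kappa$, we then have $W_Y\ge w_0N_c\ge\lambda'v_c$ in each active cell. This gives Eq. (14) with $\gamma_K=\gamma$ and no error terms, and the rest of the proof of (i) is unchanged.

For these potentials the Corollary proves the conclusion of Ref. [2], with no assumption about a homogeneous phase.

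***(B). Phase diagram at large mass ratio:*** For hard spheres, hard disks and the $1d$ contact potential, the energy increases with the single interaction parameter. The boundary of complete separation is then a single curve. Near $\lambda=\lambda_d$, the condition $k_HR\le\delta_0$ holds automatically at large $M$. Restoring units, the Theorem gives

$$k_La_c\simeq\frac{3\pi\lambda_3}{2}M^{-3/5}\quad(3d),\qquad g_c\simeq\frac{2\pi\lambda_2}{\sqrt{m_Lm_H}}\quad(2d),\qquad g_c\simeq\frac{\pi\lambda_1k_L}{2m_L}M^{-1/3}\quad(1d). \tag{19}$$

Here $\simeq$ means that the ratio of the two sides tends to $1$ as $M\to\infty$. The constants are independent of the composition. By the Theorem, they are also the same for all potentials of sufficiently short range.

Mean field theory treats the light atoms locally as well. It replaces the minimum over $\gamma$ of the first two terms in Eq. (2) by $-P\int(1-\lambda v)_+^{1+d/2}$. Its threshold is therefore

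$$\lambda_d^{MF}=\sup_{0<v\le1}\frac{1-\Phi(v)^{2/(d+2)}}{v}.$$

In $2d$, $\Phi=(1-v)^2$ gives $\lambda_2^{MF}=1$, which is the boundary $g_c=2\pi/\sqrt{m_Lm_H}$ of Ref. [2]. In $3d$, Eq. (6) gives $\lambda_3^{MF}=1$. In $1d$, the maximum lies at the root of $v^3+3v=2$, and $\lambda_1^{MF}\approx1.08$.

In $3d$, the Lieb-Thirring conjecture [13] states that $\mathrm{Tr}(p^2+V)\gamma\ge-P\int V_-^{5/2}$ for all $0\le\gamma\le1$, with $P=1/15\pi^2$. Taking $V=v-1$ and using Eq. (6) gives $\mathcal F_1\ge0$. Thus *the conjecture implies $\lambda_3=1$*, in which case the mean field boundary is asymptotically exact. The conjecture has recently been proved in very high dimensions [14], but it is open for $d=3$. Unconditionally we have only $1\le\lambda_3\le7$.

***(C). Failure of mean field theory in $1d$ and $2d$:*** In low dimensions, a single light atom can trap itself in a bubble of the heavy gas. To show this, take $\gamma=|\psi\rangle\langle\psi|$ in Eq. (2). The profiles $1-v$ below can be cut off at a large radius with an arbitrarily small change in $\mathcal F_\lambda$.

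In $2d$, let $1-v=(1+|x|^2/\tau^2)^{-4}$ and $\psi^2=3(1-v)/\pi\tau^2$. With $P=1/8\pi$,

$$\mathcal F_\lambda=\frac{12}{5\tau^2}-1+\frac{4\lambda}7+\frac{\tau^2}{56}.$$

At $\tau^2=12$ this is negative for $\lambda<41/40$.

In $1d$, let $1-v=\mathrm{sech}^2(x/\tau)$ and $\psi^2=(1-v)/2\tau$. With $P=2/3\pi$,

$$\mathcal F_\lambda=\frac1{3\tau^2}-1+\frac\lambda3+\frac{44\tau}{45\pi}.$$

At $\tau=1.3$ this is negative for $\lambda\le1.19$. Hence

$$\lambda_2\ge\frac{41}{40}>\lambda_2^{MF},\qquad\lambda_1\ge1.19>\lambda_1^{MF}. \tag{20}$$

By part (ii) of the Theorem, there is a window of couplings in which mean field theory predicts complete separation but the true ground state energy is lower. In terms of $\lambda$, this window stays open as $M\to\infty$, although the critical couplings in Eq. (19) tend to zero. Weak coupling does not justify a calculation with homogeneous phases here, because the heavy gas is soft enough to be deformed by one light atom.

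***Conclusion.*** A sufficiently large but finite mass ratio separates a repulsive Fermi mixture completely, in the sense that the energy density is exactly that of two ideal gases and the species meet only at a surface. The asymptotic phase boundary is Eq. (19), with constants determined by the one-body problem (2). It differs from the mean field boundary in $1d$ and $2d$, and agrees with it in $3d$ if the Lieb-Thirring conjecture holds.

We have not found $\lambda_d$ in closed form or estimated $M_0$, so we make no quantitative claim for a particular mixture such as $^6$Li-$^{40}$K. The results concern ground states of nonnegative potentials, and do not cover the metastable upper branch of a Feshbach resonance.
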